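\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TV}{\mathcal V}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

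\title[A Steinitz lemma for tight frames]{A dimension-free Steinitz lemma for tight frames\\via second-order information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every zero-sum tight frame in the Euclidean unit ball can be
ordered so that all partial sums lie in a cube of universal side length.
The same holds with the cube replaced by a universal multiple of any
origin-symmetric isotropic convex body \(K\) of volume one. We also show
that every sequence with \(\sum v_i\otimes v_i\preceq I\), taken in its
given order, has a signing whose partial sums all lie in \(CK\).
Both results rest on the construction of densities \(e^{-V}\),
concentrated arbitrarily close to \(K\), with
\[
\E\,(\nabla^2V)^2\preceq CI.
\]
They are obtained by superposing Ornstein--Uhlenbeck averages of a monotone
map at dyadic scales. A stationary diffusion converts the Hessian bound
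into the signing theorem, and repeated splitting of the frame gives the
ordering. For a frame with condition number \(\kappa\), our bound is of
order \(\log(2+\kappa)\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(v_1,\ldots,v_N\in\R^n\) have Euclidean norm at most one and sum zero.
The Steinitz problem from \(\ell_2\) to \(\ell_\infty\) asks for an
ordering \(\pi\) that makes
\begin{equation}\label{eq:problem}
\max_{k\le N}\Bigl\|\sum_{i\le k}v_{\pi(i)}\Bigr\|_\infty
\end{equation}
small, and in particular whether a universal constant can be achieved.
It is the rearrangement form of the Koml\'os problem, which was solved by
Guo, Fang and Lu~\cite{GFL26}. Banaszczyk~\cite{Ban12} bounds
\eqref{eq:problem} by \(C\sqrt{\log(2N)}\), and the Euclidean Steinitz
theorem~\cite{OAI26} bounds it by \(C\sqrt n\); see \cite{DJJ26} for the
history. Both estimates come from signing an arbitrary sequence in a
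prescribed order. By a counterexample of Kintali, discussed in
\cite{KL26}, that signing problem has no constant bound.

We obtain a constant bound for tight frames, with any symmetric isotropic
body in place of the cube. The \emph{frame operator} of the family is
\(\Sigma=\sum_iv_i\otimes v_i\). Write \(\lambda_{\min}\) and
\(\lambda_{\max}\) for its least and greatest nonzero eigenvalues. The
family is a \emph{tight frame} for its span if these are equal. A symmetric
convex body of volume one is \emph{isotropic} if its uniform measure has
scalar covariance. Every symmetric convex body has an isotropic linear
image, and \([-\frac12,\frac12]^n\) is isotropic.

\begin{theorem}\label{thm:steinitz}
Let \(K\subset\R^n\) be an origin-symmetric isotropic convex body of volume
one, and let \(v_1,\ldots,v_N\) be a tight frame with \(|v_i|\le1\) and
\(\sum_iv_i=0\). Then there is a permutation \(\pi\) such that
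\[
\sum_{i\le k}v_{\pi(i)}\in CK\qquad(1\le k\le N),
\]
where \(C\) is universal. Without tightness, the same holds with
\(C\log(2+\kappa)\) in place of \(C\), where
\(\kappa=\lambda_{\max}/\max\{1,\lambda_{\min}\}\).
\end{theorem}

The first assertion covers every spherical \(2\)-design, for instance the
orbit of a unit vector under a nontrivial irreducible orthogonal
representation of a finite group. It is sharp up to the constant, as shown
by the vectors \(\pm e_i\) for the cube and by the vertices of a regular
simplex for the ball. We do not remove the factor \(\log(2+\kappa)\).
Thus the question about \eqref{eq:problem} is answered here for frames of
bounded condition number, and is left open for arbitrary families.

The proof reduces the problem to families with bounded frame operator.
For these, no reordering is needed if signs are allowed.

\begin{theorem}\label{thm:signs}
Let \(K\) be as in Theorem~\ref{thm:steinitz}, and suppose that
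\(\sum_{i=1}^Nv_i\otimes v_i\preceq I\). Then there are signs
\(\eps_i\in\{-1,1\}\) such that
\[
\sum_{i\le k}\eps_iv_i\in CK\qquad(1\le k\le N),
\]
where \(C\) is universal.
\end{theorem}

In particular, the columns of any orthogonal matrix can be signed so that
all partial sums of all rows are bounded by an absolute constant.
Banaszczyk's theorem~\cite{Ban98} and L\'evy's inequality give
Theorem~\ref{thm:signs} with the extra factor \(\E\norm G_K\), where \(G\)
is standard Gaussian. For the cube this factor has order \(\sqrt{\log n}\).

\subsection{Outline of the proof}

Our signs come from the theorem of Guo, Fang and Lu~\cite{GFL26}, which
requires a density of small directional variation on the target set.
First-order smoothness of this kind is known for general convex bodies.
Colbrook and Stepaniants~\cite{CS26} bound the first Dirichlet eigenvalue,
and \cite{RH26} bounds the Fisher information matrix and applies it to
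vector balancing. As in \cite{CS26}, we combine Gaussian estimates at
dyadic scales with summable weights, which is possible because an exponent
lies strictly beyond its critical value. To control every partial sum,
however, we need one more derivative.

Let \(K\subset\R^n\) be closed, convex and origin-symmetric, and let
\(0<\alpha\le1\). We call \(K\) \emph{\(\alpha\)-thick} if there is a random
vector \(U\in K\) with a log-concave density such that
\begin{equation}\label{eq:thick}
\E\Cov(U\mid U+G)\succeq\alpha I,
\end{equation}
where \(G\) is independent of \(U\). Section~\ref{sec:facts} shows that the
sets we need have this property. The central estimate is as follows.

\begin{theorem}\label{thm:information}
Let \(K\subset\R^n\) be \(\alpha\)-thick. There is a Lipschitz map
\(T:\R^n\to K\) such that, for every \(0<\eta\le1\), the vector
\(X=T(G)+\eta G\) has a smooth positive density \(e^{-V}\) with
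\begin{equation}\label{eq:information}
\E\langle\nabla V(X),\theta\rangle^2+\E|\nabla^2V(X)\theta|^2
\le C(\alpha)|\theta|^2\qquad(\theta\in\R^n).
\end{equation}
For each \(\eta\), the functions \(\nabla V\) and \(\nabla^2V\) have at most
linear growth.
\end{theorem}

In Section~\ref{sec:information} we take \(T\) to be a convex combination of
smoothed monotone maps. Its Jacobian \(A\) may be almost singular at a
typical point. Nevertheless, a vector field on which \(A\) has size
\(\lambda\) must have Hermite degree at least of order \(\lambda^{-4/3}\),
while the resolvent \((A+\lambda)^{-1}\) essentially creates degrees only up
to \(\lambda^{-1}\). This gap makes \(A^{-1}\) bounded between Gaussian
Sobolev spaces, uniformly in the dimension.

In Section~\ref{sec:paths} we start at \(X\) and run a Langevin diffusion
along \(v_1,\ldots,v_N\) in turn. The process is stationary, so the partial
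sums of its displacements \(Z_iv_i\) stay close to \(K-K\). Stationary
walks are used for online discrepancy by Liu, Sah and
Sawhney~\cite{LSS22} and by Smirnov and Vershynin~\cite{SV26}. Here the
walk serves to produce a density for the coefficients \(Z_i\). Its squared
variation in the \(i\)th coordinate is at most
\[
1+\sum_j\E\langle v_j,\nabla^2V(X)v_i\rangle^2,
\]
and Theorem~\ref{thm:signs} follows from \eqref{eq:information}.

In Section~\ref{sec:steinitz} we repeatedly halve an ordered partition of
the frame. A Kadison--Singer constraint \cite{MSS15}, in the form given by
Akbas and Sra~\cite{AS26}, keeps the blocks well conditioned. Each block
can then cancel the rounding error of its predecessor. Chobanyan's
rearrangement~\cite{Cho94}, applied after every halving, prevents the
errors from accumulating. The final blocks are ordered internally by means
of Theorem~\ref{thm:signs}.

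\subsection{Notation and conventions}

We write \(\norm\cdot_K\) for the gauge of \(K\), and \(\preceq\) for the
positive semidefinite order. The symbol \(|\cdot|\) is the Euclidean norm of
a vector or of the array of entries of a tensor. The letter \(C\) denotes a
universal constant, unless parameters are displayed, and its value may vary.

For a probability density \(p\), the directional variation and the Fisher
information matrix are
\[
\TV_u(p)=\lim_{h\to0}\frac{\norm{p(\cdot+hu)-p}_{L^1}}{|h|},
\qquad
J(p)=\int_{\{p>0\}}\frac{\nabla p\otimes\nabla p}{p},
\]
the latter for \(p\in W^{1,1}\). The first is the total mass of the
distributional derivative \(\partial_up\) \cite[Lemma~3.1]{GFL26}.
Cauchy--Schwarz gives \(\TV_u(p)^2\le\langle u,J(p)u\rangle\).

For a function \(f\) with values in a Euclidean space, put
\(\norm f^2=\E|f(G)|^2\), and let \(f=\sum_{\ell\ge0}f_\ell\) be its
decomposition by Hermite degree. For integers \(k\ge0\), set
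\[
\norm f_k^2=\sum_{\ell\ge0}(1+\ell)^k\norm{f_\ell}^2.
\]
Since
\(\norm{\nabla^af}^2=\sum_\ell\ell(\ell-1)\cdots(\ell-a+1)\norm{f_\ell}^2\),
this norm is equivalent to \(\sum_{a\le k}\norm{\nabla^af}\), with constants
depending only on \(k\); see \cite[Chapter~1]{Nua06}. The adjoint of the
gradient is \(\nabla^*f(y)=\langle y,f(y)\rangle-\Div f(y)\). It maps degree
\(\ell\) to degree \(\ell+1\) with norm at most \(\sqrt{\ell+1}\). Hence
\begin{equation}\label{eq:sobolev}
\norm{\nabla f}_k\le\norm f_{k+1},\qquad
\norm{\nabla^*f}_k\le2^{k/2}\norm f_{k+1},\qquad
\norm f_k^2\le\norm f\,\norm f_{2k}.
\end{equation}
The Ornstein--Uhlenbeck average with parameter \(0<r<1\) is
\(P_rf(y)=\E f(ry+\sqrt{1-r^2}\,G)\).

\section{Thick sets and a signing criterion}
\label{sec:facts}

Thickness passes to larger symmetric convex sets and, with the same
\(\alpha\), to Cartesian products. It can be checked in either of two ways.
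The first is a case of the heat-flow data processing inequality of Klartag
and Ordentlich~\cite{KO25}, and the second is the van Trees inequality.

\begin{lemma}\label{lem:thick}
Let \(U\) have a log-concave density \(p\). Then \eqref{eq:thick} holds with
\(\alpha=(1+P)^{-1}\) in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item \(\E U=0\), \(\Cov U=I\), and
\(\Var g(U)\le P\,\E|\nabla g(U)|^2\) for all smooth \(g\).
\item \(p\in W^{1,1}\) and \(J(p)\preceq PI\).
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a unit vector \(\theta\). Put \(\xi=\langle U,\theta\rangle\),
\(Y=U+G\) and \(f(Y)=\E[\xi\mid Y]\). We must show that
\(\E(\xi-f(Y))^2\ge(1+P)^{-1}\).

In case (i), let \(s=\E f(Y)^2\) and \(g(x)=\E f(x+G)\). Bessel's inequality
gives
\[
|\nabla g(x)|^2=|\E[Gf(x+G)]|^2\le\Var f(x+G).
\]
Therefore \(\Var g(U)\le P(s-\Var g(U))\). Also \(\E[\xi g(U)]=s\), so
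\(s^2\le\Var g(U)\le Ps/(1+P)\). It follows that
\(\E(\xi-f(Y))^2=1-s\ge(1+P)^{-1}\).

In case (ii), let \(S=\partial_\theta\log p(U)+\langle G,\theta\rangle\).
Integrating by parts in \(x\) against the joint density of \((U,Y)\) gives
\(\E[(\xi-f(Y))S]=-1\). Since \(\E S^2\le P+1\), Cauchy--Schwarz finishes
the proof.
\end{proof}

\begin{proposition}[Examples]\label{prop:examples}
There is a universal \(c_0>0\) for which the following sets are
\(c_0\)-thick.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The cube \([-1,1]^n\).
\item The set \(\sqrt{2\pi e}\,K\), for \(K\) as in
Theorem~\ref{thm:steinitz}.
\item The set \(\{z\in\R^N:\norm{\sum_iz_iA_i}_{\op}\le1\}\), where the
\(A_i\) are real symmetric matrices with \(\sum_iA_i^2\preceq I\) and with
Gram matrix \(\Gamma=(\tr A_iA_j)_{i,j}\preceq I\).
\item The set
\(\{z\in\R^N:\norm{\sum_iz_i\,u_i\otimes u_i}_{\op}\le\sqrt\delta\}\), where
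\(|u_i|^2\le\delta\) and \(\sum_iu_i\otimes u_i\preceq I\).
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), the density \(\prod_j\cos^2(\pi x_j/2)\) on the cube is
log-concave and has \(J=\pi^2I\).

For (ii), let the uniform measure on \(K\) have covariance \(L_K^2I\). Its
entropy is zero, so comparison with the Gaussian gives
\(L_K\ge(2\pi e)^{-1/2}\). The uniform measure on
\(K/L_K\subset\sqrt{2\pi e}\,K\) has identity covariance. The
Kannan--Lov\'asz--Simonovits conjecture, now a theorem
\cite{SZ26,BKL26,BK26}, states that every log-concave measure with identity
covariance satisfies the Poincar\'e inequality with a universal \(P\).
Thus Lemma~\ref{lem:thick}(i) applies. This is our only use of that theorem.

For (iii) we use \cite[Lemma~3.3]{AS26}. It provides universal constants
\(c_1,C_1>0\) and a convex function \(\mathcal U\) on symmetric matrices,
infinite outside the open operator-norm unit ball, with the following
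property. If \(\norm{\sum_iA_i^2}_{\op}\le c_1t^{-2}\), then the density
proportional to
\[
\exp\Bigl(-\frac{|z|^2}{2t^2}-\mathcal U\Bigl(\sum_iz_iA_i\Bigr)\Bigr)
\]
belongs to \(W^{1,1}\) and has \(J\preceq t^{-2}I+C_1\Gamma\). Take
\(t^2=c_1\) and apply Lemma~\ref{lem:thick}(ii).

For (iv), put \(A_i=\delta^{-1/2}u_i\otimes u_i\). Then
\(\sum_iA_i^2\preceq I\). The entries
\(\Gamma_{ij}=\langle u_i,u_j\rangle^2/\delta\) are nonnegative and have row
sums at most one. Hence \(\Gamma\preceq I\), and (iii) applies.
\end{proof}

\begin{proposition}[{Guo--Fang--Lu \cite[Corollary~2.3]{GFL26}}]
\label{prop:gfl}
Let \(\Omega\subset\R^m\) be bounded, open, convex and origin-symmetric.
Suppose that a probability density \(p\) vanishes almost everywhere outside
\(\Omega\) and satisfies \(\TV_u(p)\le|u|\) for all \(u\). Then every finite
family of vectors of norm at most \(1/3\) has a signed sum in \(\Omega\).
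\end{proposition}

We need a version in which the density is only nearly supported on the
target.

\begin{lemma}\label{lem:criterion}
Let \(L\subset\R^m\) be closed, convex and origin-symmetric, with nonempty
interior. Let \(a_1,\ldots,a_N\in\R^m\) and \(b>0\). Suppose that for every
\(\omega>0\) there are a probability density \(p\) and a positive
semidefinite quadratic form \(q\) with
\[
\int_Lp>1-\omega,\qquad
\TV_u(p)^2\le q(u)\quad(u\in\R^m),\qquad
\max_iq(a_i)\le b^2.
\]
Then \(\sum_i\eps_ia_i\in36bL\) for some signs \(\eps_i\).
\end{lemma}

\begin{proof}
Let \(L\) contain the centred ball of radius \(r\). Choose \(\delta>0\) with
\(\delta|a_i|\le b\) for all \(i\), and take
\(\omega=\min\{1/2,r\delta\}\). Let \(L'\) be the intersection of \(L\) with
a centred ball of radius at least \(r\), so large that
\(\int_{L'}p>1-\omega\).

The function \(\chi(x)=\min\{1,(2-\norm x_{L'})_+\}\) is
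\(r^{-1}\)-Lipschitz, equals one on \(L'\), and vanishes outside
\(2\Int L'\). By the product rule, \(\tilde p=\chi p/\int\chi p\) satisfies
\[
\TV_u(\tilde p)\le2\bigl(\sqrt{q(u)}+\delta|u|\bigr)
\le4\sqrt{q(u)+\delta^2|u|^2}.
\]
The last expression is a Euclidean norm in which \(a_i/(18b)\) has length at
most \(4\sqrt2/18<1/3\). After a linear change of variables,
Proposition~\ref{prop:gfl} applies with \(\Omega=2\Int L'\).
\end{proof}

\section{Second-order Fisher information}
\label{sec:information}

In this section \(K\) is \(\alpha\)-thick, and \(U\) is as in
\eqref{eq:thick}. Put
\[
\Phi(y)=\log\E e^{\langle y,U\rangle-|U|^2/2},\qquad
T_0(y)=\E\,\nabla\Phi(U+y),\qquad M=\nabla T_0.
\]
The gradient and Hessian of \(\Phi\) at \(y\) are the mean and covariance of
\(U\) given \(U+G=y\). This conditional law is \(1\)-strongly log-concave,
so its covariance is at most \(I\) by the Brascamp--Lieb
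inequality~\cite{BL76}. Thus \(T_0\) takes values in \(K\), the matrix \(M\)
is symmetric, and
\begin{equation}\label{eq:M}
0\preceq M\preceq I,\qquad\E M(G)\succeq\alpha I.
\end{equation}
With \(r_j=4^{-j}\), define
\begin{equation}\label{eq:T}
T=\sum_{j\ge1}2^{-j}P_{r_j}T_0.
\end{equation}
This map is Lipschitz, and it takes values in \(K\) by convexity. Fix
\(0<\eta\le1\). The Jacobian of \(F(y)=T(y)+\eta y\) is
\begin{equation}\label{eq:A}
A=\eta I+\sum_{j\ge1}8^{-j}M_j,\qquad M_j=P_{r_j}M.
\end{equation}
The constants below depend on neither \(n\) nor \(\eta\). All vector fields
\(f:\R^n\to\R^n\) considered are smooth, with polynomially growing
derivatives. We write \((f,Af)=\E\langle f(G),A(G)f(G)\rangle\).

The first estimate says that \(A\) cannot be very small on a field of
moderate degree.

\begin{lemma}[Low degrees]\label{lem:low}
For \(R\ge1\) and every integer \(m\ge0\),
\[
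\norm f^2\le C(\alpha)\bigl(R^{3/4}(f,Af)+R^{-m}\norm f_m^2\bigr).
\]
\end{lemma}

\begin{proof}
Let \(j\ge1\) be least with \(r_j\sqrt{2R}\le\sqrt\alpha/2\), and write
\(r=r_j\). Then \(8^j\le C(\alpha)R^{3/4}\). Take independent standard
Gaussian vectors \(W,W'\), and set \(Y=\sqrt{1-r^2}\,W+rW'\). Then
\(\E[M(W')\mid Y]=M_j(Y)\). For \(h=\sum_{\ell\le R}f_\ell\),
\[
\E|h(Y)-h(W)|^2
=2\sum_{\ell\le R}\bigl(1-(1-r^2)^{\ell/2}\bigr)\norm{f_\ell}^2
\le2r^2R\norm h^2\le\frac\alpha4\norm h^2.
\]
Independence, \eqref{eq:M} and the triangle inequality now give
\[
\sqrt\alpha\,\norm h
\le\bigl(\E|M(W')^{1/2}h(W)|^2\bigr)^{1/2}
\le(f,M_jf)^{1/2}+\norm{f-h}+\frac{\sqrt\alpha}2\norm h.
\]
Move the last term to the left, and use \(M_j\preceq8^jA\) and
\(\norm{f-h}^2\le R^{-m}\norm f_m^2\).
\end{proof}

For \(\lambda>0\), the matrix \(Q_\lambda=\lambda(A+\lambda I)^{-1}\) is a
smooth substitute for the projection onto the eigenvalues of \(A\) below
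\(\lambda\). Positivity of \(M\) reduces the cost of differentiating it from
\(\lambda^{-1}\) to \(\lambda^{-1/2}\).

\begin{lemma}[Derivatives of the resolvent]\label{lem:resolvent}
For integers \(k,m\ge0\),
\[
\norm{Q_\lambda^mf}_k\le C(k,m)\max\{1,\lambda^{-k/2}\}\norm f_k.
\]
\end{lemma}

\begin{proof}
For \(\mathbf i\in\{1,\ldots,n\}^a\), let \(\partial_{\mathbf i}\) be the
corresponding partial derivative of order \(a\ge1\). We claim that
\begin{equation}\label{eq:derivative}
\sum_{\mathbf i}|\partial_{\mathbf i}A(y)w|^2\le a!\,\langle w,A(y)w\rangle
\qquad(y,w\in\R^n).
\end{equation}
Fix \(y,w,j\), and let \(g(z)=M(r_jy+\sqrt{1-r_j^2}\,z)w\). Differentiating
the Gaussian kernel expresses the derivatives of \(M_jw\) of order \(a\)
through the Hermite component \(g_a\):
\[
\sum_{\mathbf i}|\partial_{\mathbf i}M_j(y)w|^2
=\Bigl(\frac{r_j^2}{1-r_j^2}\Bigr)^aa!\,\norm{g_a}^2
\le a!\,\norm g^2\le a!\,\langle w,M_j(y)w\rangle.
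\]
The last step uses \(M^2\preceq M\). Since \(\sum_j8^{-j}\le1\), summing
with Cauchy--Schwarz proves \eqref{eq:derivative}.

Put \(B=(A+\lambda I)^{-1}\). Since \(BAB\preceq\lambda^{-1}I\),
\eqref{eq:derivative} yields the pointwise bound
\begin{equation}\label{eq:factor}
\sum_{\mathbf i}|(\partial_{\mathbf i}A)Bw|^2\le a!\,\lambda^{-1}|w|^2.
\end{equation}
The derivative \(\partial_{\mathbf i}Q_\lambda\) is a signed sum of the
products
\[
Q_\lambda(\partial_{\mathbf i_1}A)B\cdots(\partial_{\mathbf i_p}A)B,
\]
one for each ordered partition of the \(a\) positions of \(\mathbf i\) into
\(p\le a\) nonempty sets. Fix the partition, apply the product to \(w\), and
sum the squared norms over \(\mathbf i_1\), then over \(\mathbf i_2\), and
so on. At each step \eqref{eq:factor} applies, and
\(0\preceq Q_\lambda\preceq I\). Hence
\[
\sum_{\mathbf i}|(\partial_{\mathbf i}Q_\lambda)w|^2
\le C(a)\max\{1,\lambda^{-a}\}|w|^2.
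\]
The Leibniz rule and the same successive summation give
\[
|\nabla^a(Q_\lambda^mf)|
\le C(a,m)\max\{1,\lambda^{-a/2}\}\sum_{a'\le a}|\nabla^{a'}f|.
\]
Taking Gaussian \(L^2\) norms for \(a\le k\) proves the lemma.
\end{proof}

\begin{proposition}[The inverse Jacobian]\label{prop:inverse}
For every integer \(k\ge0\),
\[
\norm{A^{-1}f}_k\le C(\alpha,k)\norm f_{14(k+4)}.
\]
\end{proposition}

\begin{proof}
Let \(m=14(k+4)\). In this proof, constants may depend on \(\alpha\) and
\(k\). Suppose that \(0<\lambda\le1\) and \(1\le\ell\le m\). Apply
Lemma~\ref{lem:low} to \(Q_\lambda^\ell f\) with \(R=\lambda^{-8/7}\). Using
\(Q_\lambda AQ_\lambda\preceq\lambda I\) and Lemma~\ref{lem:resolvent}, we
obtain
\[
\norm{Q_\lambda^\ell f}^2
\le C\lambda^{1/7}\norm{Q_\lambda^{\ell-1}f}^2+C\lambda^{m/7}\norm f_m^2.
\]
Induction on \(\ell\) gives
\(\norm{Q_\lambda^mf}\le C\lambda^{m/14}\norm f_m\). Since \(m\ge2k\), the
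interpolation inequality in \eqref{eq:sobolev} and
Lemma~\ref{lem:resolvent} imply
\[
\norm{Q_\lambda^mf}_k^2
\le C\lambda^{m/14-k}\norm f_m^2=C\lambda^4\norm f_m^2.
\]
For \(\lambda\ge1\), Lemma~\ref{lem:resolvent} gives
\(\norm{Q_\lambda^mf}_k\le C\norm f_m\). Insert these two bounds in
\[
A^{-1}=(m-1)\int_0^\infty Q_\lambda^m\,\frac{\mathrm d\lambda}{\lambda^2}.
\]
This identity is checked on an eigenvalue \(a>0\) by substituting
\(s=\lambda/(a+\lambda)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:information}]
We have \(\eta I\preceq A\preceq2I\), and all derivatives of \(A\) are
bounded by \eqref{eq:derivative}. Thus \(F\) is a diffeomorphism of
\(\R^n\) whose inverse has bounded derivatives of every positive order. The
density \(e^{-V}\) of \(X=F(G)\) is given by
\[
V(F(y))=\frac{|y|^2}2+\log\det A(y)+\frac n2\log(2\pi).
\]
This proves the smoothness and growth assertions.

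For \(g\in C_c^\infty(\R^n)\), integration by parts on both sides of the
change of variables gives
\[
\E[g(X)\partial_\theta V(X)]=\E\,\partial_\theta g(X)
=\E\langle\nabla(g\circ F),A^{-1}\theta\rangle(G)
=\E[g(X)\nabla^*(A^{-1}\theta)(G)].
\]
This identifies \(\partial_\theta V\circ F\), and one more differentiation
identifies the Hessian:
\[
\partial_\theta V\circ F=\nabla^*(A^{-1}\theta),\qquad
(\nabla^2V\circ F)\theta=A^{-1}\nabla\nabla^*(A^{-1}\theta).
\]
Every Sobolev norm of the constant field \(\theta\) equals \(|\theta|\). By
Proposition~\ref{prop:inverse} and \eqref{eq:sobolev}, both functions have
\(L^2\) norm at most
\(C(\alpha)\norm{A^{-1}\theta}_{58}\le C(\alpha)|\theta|\).
\end{proof}

\begin{remark}
Weights proportional to \(r_j^s\) in \eqref{eq:T} are summable when
\(s>0\), and give the exponent \((1+s)/2\) in Lemma~\ref{lem:low}. The
induction in Proposition~\ref{prop:inverse} requires this exponent to be
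less than one. Any \(0<s<1\) would therefore do, and we chose \(s=1/2\).
\end{remark}

\section{Stationary paths and signed partial sums}
\label{sec:paths}

The first term of \eqref{eq:information} controls a single sum. We record
this in the form obtained by the dyadic rounding of Lov\'asz, Spencer and
Vesztergombi~\cite{LSV86}.

\begin{lemma}[Rounding]\label{lem:rounding}
Let \(K\) be \(\alpha\)-thick, let \(|v_i|\le1\), and let
\(\beta\in[-1,1]^N\). Then there are signs with
\(\sum_i(\eps_i-\beta_i)v_i\in C(\alpha)K\).
\end{lemma}

\begin{proof}
The vector \(X\) of Theorem~\ref{thm:information} satisfies
\begin{equation}\label{eq:near}
\Prob(X\notin2K)\le\Prob(\eta G\notin K)\longrightarrow0
\qquad(\eta\downarrow0).
\end{equation}
Apply Lemma~\ref{lem:criterion} with \(L=2K\) and \(q(u)=C(\alpha)|u|^2\).
It shows that every subfamily has a signed sum in \(D_0K\), where
\(D_0=D_0(\alpha)\).

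Suppose that \(\beta\in2^{-r}\mathbb Z^N\) with \(r\ge1\). Move the
coordinates that are odd multiples of \(2^{-r}\) by \(\pm2^{-r}\), using
such a signing. The new vector lies in
\([-1,1]^N\cap2^{1-r}\mathbb Z^N\), and \(\sum_i\beta_iv_i\) has changed by
an element of \(2^{-r}D_0K\). Continue until all coordinates are integers,
and then sign the zero coordinates. The total change lies in \(2D_0K\).
General \(\beta\) follows by approximation, since there are finitely many
signings and \(K\) is closed.
\end{proof}

The second term of \eqref{eq:information} controls all partial sums at once.

\begin{proposition}\label{prop:signs}
Let \(K\) be \(\alpha\)-thick and \(\sum_{i=1}^Nv_i\otimes v_i\preceq I\).
Then there are signs with
\[
\max_{k\le N}\Bigl\|\sum_{i\le k}\eps_iv_i\Bigr\|_K\le C(\alpha).
\]
\end{proposition}

\begin{proof}
We shall apply Lemma~\ref{lem:criterion} to the coordinate vectors of
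\(\R^N\) and the set
\[
L=\Bigl\{z\in\R^N:\sum_{i\le k}z_iv_i\in4K\text{ for all }k\le N\Bigr\}.
\]
Take \(X\) and \(V\) from Theorem~\ref{thm:information}. Let \(X_0\) have
the law of \(X\), and let \(W\) be an independent real Brownian motion. Put
\(v(t)=v_i\) for \(i-1<t\le i\), and solve
\begin{equation}\label{eq:sde}
\mathrm dy_t=\sqrt2\dd W_t-\langle v(t),\nabla V(X_t)\rangle\dd t,
\qquad X_t=X_0+\int_0^tv(s)\dd y_s,\qquad y_0=0,
\end{equation}
for \(0\le t\le N\). The drift is locally Lipschitz and has linear growth,
so there is a unique global solution. During the \(i\)th time interval, the
process is a one-dimensional Langevin diffusion on a line parallel to
\(v_i\). It preserves the restriction of \(e^{-V}\) to each such line.
Hence \(X_t\) has the law of \(X\) for every \(t\).

Set \(Z_i=y_i-y_{i-1}\). Then \(\sum_{i\le k}Z_iv_i=X_k-X_0\), and
\eqref{eq:near} gives
\[
\Prob(Z\notin L)\le(N+1)\Prob(X\notin2K)\longrightarrow0
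\qquad(\eta\downarrow0).
\]

We next estimate the variation of the law of \(Z\). For \(u\in\R^N\), put
\(u(t)=u_i\) on \((i-1,i]\) and \(w(t)=\int_0^tu(s)v(s)\dd s\). The process
\(\tilde y_t=y_t-h\int_0^tu(s)\dd s\) has increments \(Z-hu\). With
\(\tilde X_t=X_0+\int_0^tv\dd\tilde y=X_t-hw(t)\), it solves
\[
\mathrm d\tilde y_t=\sqrt2\dd W_t
-\bigl(hu(t)+\langle v(t),\nabla V(\tilde X_t+hw(t))\rangle\bigr)\dd t.
\]
Let \(\Prob_h\) be the law of \((X_0,\tilde y)\). Conditionally on \(X_0\),
the drifts grow at most linearly in the path, so Girsanov's theorem applies
\cite[Section~3.5]{KS91}. It shows that \(Z\) has a density \(p\), and that
the relative entropy of \(\Prob_0\) with respect to \(\Prob_h\) is
\[
\frac14\int_0^N\E\bigl(hu(t)
+\langle v(t),\nabla V(X+hw(t))-\nabla V(X)\rangle\bigr)^2\dd t.
\]
Here we used stationarity under \(\Prob_0\). By Pinsker's inequality,
\(\norm{p(\cdot+hu)-p}_{L^1}^2\) is at most twice this quantity. Divide by
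\(h^2\) and let \(h\to0\). The linear growth of \(\nabla^2V\) permits
dominated convergence, and we obtain
\[
\TV_u(p)^2\le q(u):=\frac12\int_0^N
\E\bigl(u(t)+\langle v(t),\nabla^2V(X)w(t)\rangle\bigr)^2\dd t.
\]
This is a positive semidefinite quadratic form in \(u\). For \(u=e_i\), the
vector \(w(t)\) lies on the segment from \(0\) to \(v_i\). Therefore
\[
q(e_i)\le1+\sum_{j=1}^N\E\langle v_j,\nabla^2V(X)v_i\rangle^2
\le1+\E|\nabla^2V(X)v_i|^2\le C(\alpha),
\]
by the hypothesis on the \(v_j\), which also gives \(|v_i|\le1\). The bound
is independent of \(\eta\), so Lemma~\ref{lem:criterion} gives a sign vector
in \(C(\alpha)L\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Combine Propositions~\ref{prop:examples}(ii) and \ref{prop:signs}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:signs} also applies to the set in
Proposition~\ref{prop:examples}(iii), with \(v_i=e_i\). For real symmetric
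matrices of arbitrary rank with Gram matrix \(\Gamma\), it gives signs with
\[
\max_k\Bigl\|\sum_{i\le k}\eps_iA_i\Bigr\|_{\op}
\le C\Bigl(\Bigl\|\sum_iA_i^2\Bigr\|_{\op}^{1/2}
+\norm\Gamma_{\op}^{1/2}\Bigr).
\]
The prefix estimate in \cite{AS26} has the second term
\(\max_i\Gamma_{ii}^{1/2}\log N\) instead.
\end{remark}

We pass from signs to orderings by Chobanyan's argument~\cite{Cho94}.

\begin{corollary}\label{cor:block}
Let \(K\) be \(\alpha\)-thick, let
\(\sum_{i=1}^Nv_i\otimes v_i\preceq sI\), and put \(w=\sum_iv_i\). Then some
permutation \(\pi\) satisfies
\[
\max_{k\le N}\Bigl\|\sum_{i\le k}v_{\pi(i)}-\frac kNw\Bigr\|_K
\le C(\alpha)\sqrt s.
\]
\end{corollary}

\begin{proof}
Subtracting \(w/N\) from every vector decreases the frame operator, so we
may assume \(w=0\). Choose an ordering whose partial sums \(s_k\) minimise
\(H=\max_k\norm{s_k}_K\). Proposition~\ref{prop:signs} gives signed partial
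sums \(x_k\) with \(\norm{x_k}_K\le C(\alpha)\sqrt s\). List the vectors
with sign \(+1\) in their order, followed by those with sign \(-1\) in
reverse order. Each new partial sum is \((s_k+x_k)/2\) or \(-(s_k-x_k)/2\)
for some \(k\ge0\). Minimality gives \(H\le(H+C(\alpha)\sqrt s)/2\).
\end{proof}

\section{Proof of the Steinitz lemma}
\label{sec:steinitz}

By Corollary~\ref{cor:block}, it remains to divide the family into
consecutive blocks with bounded frame operators, while controlling the sums
at the ends of the blocks.

Replace \(K\) by \(\sqrt{2\pi e}\,K\), so that \(K\) is \(c_0\)-thick. Fix a
universal \(D\ge1\) such that Lemma~\ref{lem:rounding} holds with constant
\(D\) for all \(c_0\)-thick sets and all vectors of norm at most
\(\sqrt3\). Let \(|v_i|\le1\) and \(\sum_iv_i=0\), and let \(E\ne\{0\}\) be
the span of the \(v_i\). For a set of indices \(B\), regard
\(\Sigma_B=\sum_{i\in B}v_i\otimes v_i\) as an operator on \(E\). The
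\emph{height} of an ordered partition \((B_1,\ldots,B_m)\) of
\(\{1,\ldots,N\}\) is
\[
\max_{b\le m}\norm{s_b}_K,\qquad s_b=\sum_{i\in B_1\cup\cdots\cup B_b}v_i.
\]

\begin{lemma}[Halving with cancellation]\label{lem:halving}
Let \((B_1,\ldots,B_m)\) have height \(H\). Suppose that
\(\Sigma_{B_b}\succeq\tau I\) for all \(b\), where \(\tau>4D^2\). Then there
are partitions \(B_b=B_b^+\cup B_b^-\) with
\begin{equation}\label{eq:halves}
\frac12\Bigl(1-\frac{2D}{\sqrt\tau}\Bigr)\Sigma_{B_b}
\preceq\Sigma_{B_b^\pm}
\preceq\frac12\Bigl(1+\frac{2D}{\sqrt\tau}\Bigr)\Sigma_{B_b},
\end{equation}
such that \((B_1^+,\ldots,B_m^+,B_m^-,\ldots,B_1^-)\) has height at most
\((H+D)/2\).
\end{lemma}

\begin{proof}
Write \(\Sigma_b=\Sigma_{B_b}\). We sign the blocks in turn. Let \(x_b\) be
the signed sum over the first \(b\) blocks. We maintain
\begin{equation}\label{eq:invariant}
x_b\in DK,\qquad
|\langle v_j,\Sigma_{b+1}^{-1}x_b\rangle|\le\frac D{\sqrt\tau}
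\quad(j\in B_{b+1}),
\end{equation}
where the second condition is omitted for \(b=m\). Both hold for \(x_0=0\).

Suppose that \(x_{b-1}\) has been constructed. For \(i\in B_b\), put
\[
\beta_i=-\langle v_i,\Sigma_b^{-1}x_{b-1}\rangle,\qquad
u_i=\Sigma_b^{-1/2}v_i,\qquad
c_i=\bigl(\sqrt\tau\langle v_j,\Sigma_{b+1}^{-1}v_i\rangle\bigr)_{j\in B_{b+1}}.
\]
Then \(|\beta_i|\le D/\sqrt\tau\le1\) and
\(\sum_{i\in B_b}\beta_iv_i=-x_{b-1}\). Moreover,
\[
\sum_{i\in B_b}u_i\otimes u_i=I,\qquad|u_i|^2\le\tau^{-1},\qquad
|c_i|^2=\tau\langle v_i,\Sigma_{b+1}^{-1}v_i\rangle\le1.
\]
By Proposition~\ref{prop:examples}, the product
\[
K\times\Bigl\{z\in\R^{B_b}:\Bigl\|\sum_iz_i\,u_i\otimes u_i\Bigr\|_{\op}
\le\tau^{-1/2}\Bigr\}\times[-1,1]^{B_{b+1}}
\]
is \(c_0\)-thick. Apply Lemma~\ref{lem:rounding} to this set, the
coefficients \(\beta_i\), and the vectors \((v_i,e_i,c_i)\), omitting the
last factor if \(b=m\). For the resulting signs,
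\[
x_b=x_{b-1}+\sum_{i\in B_b}\eps_iv_i=\sum_{i\in B_b}(\eps_i-\beta_i)v_i.
\]
The first and third factors therefore give \eqref{eq:invariant}. The second
gives
\[
\Bigl\|\sum_{i\in B_b}\eps_i\,u_i\otimes u_i\Bigr\|_{\op}
\le\frac D{\sqrt\tau}+\max_i|\beta_i|\le\frac{2D}{\sqrt\tau}.
\]
This is \eqref{eq:halves} for \(B_b^\pm=\{i\in B_b:\eps_i=\pm1\}\). Since
the total sum is zero, the sums at the ends of the new blocks have the form
\((s_b+x_b)/2\) or \(-(s_b-x_b)/2\), with \(s_0=0\). This proves the height
bound.
\end{proof}

Once the blocks are too small to cancel an error, we split them in place.

\begin{lemma}[Halving without cancellation]\label{lem:plain}
Suppose that an ordered partition has height \(H\), and that
\(\Sigma_B\preceq sI\) for every block, where \(s\ge4D^2\). Then there is an
ordered partition of height at most \(H+D/2\) whose blocks satisfy
\(\Sigma_B\preceq\frac34sI\).
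\end{lemma}

\begin{proof}
For each block \(B\), take the set in Proposition~\ref{prop:examples}(iv)
with \(u_i=v_i/\sqrt s\) and \(\delta=1/s\). Apply
Lemma~\ref{lem:rounding} to its product with \(K\), with \(\beta=0\). We
obtain signs with
\[
x=\sum_{i\in B}\eps_iv_i\in DK,\qquad
\Bigl\|\sum_{i\in B}\eps_i\,v_i\otimes v_i\Bigr\|_{\op}\le D\sqrt s\le\frac s2.
\]
Replace \(B\) by \(B^+\) followed by \(B^-\), discarding empty blocks. Both
have frame operator at most \(\frac34sI\). The sum at the new cut differs by
\(x/2\) from the midpoint of the sums at the two ends of \(B\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steinitz}]
Put \(\tau_k=2^{-k-1}\lambda_{\min}\) and \(\delta_k=2D/\sqrt{\tau_k}\). Let
\(r\ge0\) be least with \(\tau_r<256D^2\). Then
\[
\sum_{k<r}\delta_k\le\frac1{8(1-2^{-1/2})}<\frac12.
\]
Consequently the products \(\prod_{j<k}(1-\delta_j)\) and
\(\prod_{j<k}(1+\delta_j)\) lie in \([\frac12,2]\) for \(k\le r\).

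Start from the partition with one block, which has height zero. Apply
Lemma~\ref{lem:halving} successively with \(\tau=\tau_0,\ldots,\tau_{r-1}\).
By induction and \eqref{eq:halves}, after \(k\) steps the height is at most
\(D\) and every block satisfies
\[
\tau_kI\preceq2^{-k-1}\Sigma\preceq\Sigma_B\preceq2^{1-k}\Sigma.
\]
The lower bound justifies the next step. If \(\lambda_{\min}\ge1\), the
final blocks have
\[
\norm{\Sigma_B}_{\op}\le2^{1-r}\lambda_{\max}=4\tau_r\kappa\le1024D^2\kappa.
\]
If \(\lambda_{\min}<1\), then \(r=0\) and \(\kappa=\lambda_{\max}\), so
\(\norm{\Sigma_B}_{\op}\le1024D^2\kappa\) in this case too.

Now apply Lemma~\ref{lem:plain} at most \(C\log(2+\kappa)\) times. We reach
a partition of height at most \(C\log(2+\kappa)\) in which every block
satisfies \(\Sigma_B\preceq4D^2I\). Order each block by
Corollary~\ref{cor:block}. Every partial sum then differs by an element of
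\(CK\) from a convex combination of the sums at the two ends of its block.
Hence it lies in \(C\log(2+\kappa)K\). For a tight frame \(\kappa\le1\),
which gives the first assertion.
\end{proof}

\begin{thebibliography}{GFL26}

\bibitem[AS26]{AS26}
E.~Akbas and S.~Sra,
\emph{Boolean small-ball inequalities for discrepancy theory},
arXiv:2609.20785.

\bibitem[BK26]{BK26}
K.~Balasubramanian and S.~Kasiviswanathan,
\emph{A dimension-free bound on the Poincar\'e constant of isotropic
log-concave measures}, arXiv:2610.07728.

\bibitem[Ban98]{Ban98}
W.~Banaszczyk,
\emph{Balancing vectors and Gaussian measures of \(n\)-dimensional convex
bodies}, Random Structures Algorithms \textbf{12} (1998), 351--360.

\bibitem[Ban12]{Ban12}
W.~Banaszczyk,
\emph{On series of signed vectors and their rearrangements},
Random Structures Algorithms \textbf{40} (2012), 301--316.

\bibitem[BKL26]{BKL26}
P.~Bizeul, B.~Klartag and J.~Lehec,
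\emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture},
arXiv:2610.05474.

\bibitem[BL76]{BL76}
H.~J.~Brascamp and E.~H.~Lieb,
\emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler
theorems, including inequalities for log concave functions, and with an
application to the diffusion equation},
J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem[Cho94]{Cho94}
S.~Chobanyan,
\emph{Convergence a.s. of rearranged random series in Banach space and
associated inequalities}, Probability in Banach Spaces 9, Birkh\"auser,
1994, 3--29.

\bibitem[CS26]{CS26}
M.~J.~Colbrook and G.~Stepaniants,
\emph{An affine reverse Faber--Krahn inequality via information decay},
arXiv:2611.02279.

\bibitem[DJJ26]{DJJ26}
K.~Dutta, A.~V.~Jha and H.~Jiang,
\emph{Near-optimal constructive bounds for \(\ell_2\) prefix discrepancy and
Steinitz problems via affine spectral independence}, arXiv:2604.13355.

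\bibitem[GFL26]{GFL26}
S.~Guo, E.~X.~Fang and J.~Lu,
\emph{Vector balancing via directional total variation}, arXiv:2609.11189.

\bibitem[KS91]{KS91}
I.~Karatzas and S.~E.~Shreve,
\emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem[KL26]{KL26}
S.~R.~Karingula and S.~Lovett,
\emph{An elementary proof of the Koml\'os conjecture}, arXiv:2609.20979.

\bibitem[KO25]{KO25}
B.~Klartag and O.~Ordentlich,
\emph{The strong data processing inequality under the heat flow},
IEEE Trans. Inform. Theory \textbf{71} (2025).

\bibitem[LSS22]{LSS22}
Y.~P.~Liu, A.~Sah and M.~Sawhney,
\emph{A Gaussian fixed point random walk}, Proceedings of ITCS 2022.

\bibitem[LSV86]{LSV86}
L.~Lov\'asz, J.~Spencer and K.~Vesztergombi,
\emph{Discrepancy of set-systems and matrices},
European J. Combin. \textbf{7} (1986), 151--160.

\bibitem[MSS15]{MSS15}
A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava,
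\emph{Interlacing families II: Mixed characteristic polynomials and the
Kadison--Singer problem}, Ann. of Math. \textbf{182} (2015), 327--350.

\bibitem[Nua06]{Nua06}
D.~Nualart,
\emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{The Euclidean Steinitz--Bergstr\"om theorem}, preprint,
September 2026, \texttt{github.com/openai/math}.

\bibitem[RH26]{RH26}
\emph{A quantitative reverse Harg\'e inequality and applications in convex
geometry}, arXiv:2612.43060.

\bibitem[SV26]{SV26}
G.~Smirnov and R.~Vershynin,
\emph{Discrepancy and Fisher information}, arXiv:2605.13107.

\bibitem[SZ26]{SZ26}
Z.~Song and X.~Zhang,
\emph{An \(O(1)\) bound for the KLS constant}, preprint, 2026.

\end{thebibliography}

\end{document}
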